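\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\surf}{\nabla_{\Gamma}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\dS}{\,\mathrm{d}\sigma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\tnorm}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\sto}{\rightsquigarrow}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sech}{sech}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assump}{Assumption}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\title{A short convergence proof for the diffuse domain approach\\ to a bulk-surface coupled PDE system}
\author{Claude}
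\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the convergence theorem of Abels, Lam and Stinner for the diffuse domain approximation of a coupled bulk-surface elliptic system, and of the related surface, Robin, Neumann and Dirichlet problems. The sharp interface equation is tested with a normal average of the error. This gives strong convergence in one step, with no compactness theory in weighted spaces and under weaker assumptions on the boundary, the coupling and the profiles. Two conditions are tacit in the original theorem, and we show by examples that it fails without them. The main one is that the surface flux be tangential. When it is not, the same proof identifies the correct limit.
\end{abstract}

\noindent\textbf{Key words.} diffuse domain method, bulk-surface elliptic equations, weighted Sobolev spaces, normal averaging, Strang's lemma.

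\smallskip
\noindent\textbf{AMS subject classifications.} 35J25, 35J70, 35B25, 46E35

\section{Introduction}
In the diffuse domain approach \cite{RV,LLRV}, an equation on a complicated domain $\Omega^{*}\subset\R^{n}$, or on its boundary $\Gamma$, is traded for an equation on a simple domain $\Omega\supset\overline{\Omega^{*}}$. The geometry then enters only through two weights,
\[
\xi_\eps(x):=\xi\Big(\frac{d(x)}{\eps}\Big),\qquad \delta_\eps(x):=\frac1\eps\,\delta\Big(\frac{d(x)}{\eps}\Big),
\]
where $d$ is the signed distance to $\Gamma$, negative in $\Omega^{*}$. They approximate the indicator function $\one_{\Omega^{*}}$ and the surface measure $\sigma$ of $\Gamma$. We study the sharp interface (SI) system
\[
(\mathrm{CSI})\qquad
\begin{alignedat}{2}
-\nabla\cdot(\cA\nabla u)+au&=f&&\quad\text{in }\Omega^{*},\\
-\surf\cdot(\cB\surf v)+bv+K(v-u)&=\beta g&&\quad\text{on }\Gamma,\\
\cA\nabla u\cdot\nu&=K(v-u)&&\quad\text{on }\Gamma,
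\end{alignedat}
\]
with outer unit normal $\nu$, and its diffuse domain (DD) approximation
\[
(\mathrm{CDD})\qquad
\begin{alignedat}{2}
-\nabla\cdot(\xi_\eps\cA\nabla u^\eps)+\xi_\eps au^\eps&=\xi_\eps f+K\delta_\eps(v^\eps-u^\eps)&&\quad\text{in }\Omega,\\
-\nabla\cdot(\delta_\eps\cB\nabla v^\eps)+\delta_\eps bv^\eps&=\beta\delta_\eps g-K\delta_\eps(v^\eps-u^\eps)&&\quad\text{in }\Omega,
\end{alignedat}
\]
with extended data and natural boundary conditions. The usual profiles are the double-well pair
\[
\xi^{DW}(z)=\tfrac12\big(1-\tanh(z/\sqrt2)\big),\qquad \delta^{DW}(z)=\tfrac{3}{4\sqrt2}\sech^{4}(z/\sqrt2),
\]
and the double-obstacle pair, which equals $\frac12(1-\sin z)$, $\frac2\pi\cos^2z$ for $|z|\le\frac\pi2$ and is continued by constants.

Abels, Lam and Stinner \cite{ALS} proved weak and strong convergence for this system and four related problems, with bounded measurable coefficients and general profiles. (We refer throughout to the arXiv version of February 2015.) They establish compactness in the $\eps$-dependent spaces, identify the limits of traces and tangential gradients in stretched coordinates, pass to the limit in the equations, and finally upgrade to strong convergence. We know of no other proof in this generality.

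Related results cover parts of the problem under further hypotheses. Elliott and Stinner \cite{ES} obtained weak convergence for a surface equation with a compactly supported profile. Burger, Elvetun and Schlottbom \cite{BES} obtained rates for bulk problems with $\delta_\eps=|\nabla\xi_\eps|$ and a transition layer of finite width, using higher integrability of the solution. Barrett, Deckelnick and Styles \cite{BDS} estimated the error of a discretised surface problem with $C^2$ diffusion coefficients and an $H^2$ solution. A variant in which the diffusivity stays positive outside $\Omega^*$ is analysed by $\Gamma$-convergence in \cite{LMWW,LMSWW}.

In this work we estimate the error directly. By coercivity, it is controlled by the residual of the extended SI solution in the DD equation. We compare this residual, term by term, with the SI equation tested with the restriction of the bulk error and the normal average of the surface error. The latter expression vanishes, and four elementary lemmas show that the difference is small.

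The tools are not new. The scheme is that of Strang's lemma for nonconforming methods \cite{Strang}, and consistency arguments for diffuse interfaces appear in \cite{BES,BDS}. Averaging across a layer is standard for thin domains \cite{HR}, and was used for curved ones by Miura \cite{Miura17,Miura24}. A layer of width $\eps^{k}$, $k<1$, is already used in \cite{ALS}. Our contribution is to combine these so that neither weighted compactness nor any regularity of the solution beyond $H^1$ is needed.

Read literally, the theorem of \cite{ALS} is false in two situations that its proof does not cover. First, the flux $\cB\surf v$ may have a normal component. Second, when $K=0$ (or $\beta=0$ in the Robin problem), the assertions on the $\delta_\eps$-weighted norm of the bulk solution fail for certain profiles, though not for the two pairs above. We prove all the remaining assertions, determine the true limit in the first situation, and give a counterexample in each.

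Section \ref{sec:main} contains the assumptions and the statements. The four lemmas are proved in Section \ref{sec:tech} and the theorems in Section \ref{sec:proof}. Section \ref{sec:disc} contains the counterexamples and a comparison with \cite{ALS}.

\section{General assumptions and main results}\label{sec:main}

\subsection{Assumptions on the data}
\begin{assump}[Domain]\label{as:dom}
$\Omega^{*}$ and $\Omega$ are bounded domains in $\R^n$ with $\overline{\Omega^{*}}\subset\Omega$, and $\Gamma=\partial\Omega^{*}$ is of class $C^{2}$.
\end{assump}

For small $\eta>0$, the map $(p,t)\mapsto p+t\nu(p)$ is a $C^1$ diffeomorphism of $\Gamma\times(-\eta,\eta)$ onto the tube $\{|d|<\eta\}\subset\Omega$, where $d=t$ and $\nabla d=\nu(p)$; see \cite[Section 14.6]{GT}. We may decrease $\eta$ whenever convenient. A function on $\Omega$ is \emph{normally constant} if in this tube it depends on $p$ only. It then defines a function on $\Gamma$, denoted by the same letter.

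\begin{assump}[Data and their extensions]\label{as:data}
We have $K,\beta\ge0$, $\cA,\cB\in L^\infty(\Omega)^{n\times n}$, $a,b\in L^\infty(\Omega)$ and $f,g\in L^2(\Omega)$, and $\cB,b,g$ are normally constant. For some $\theta>0$,
\[
\cA\zeta\cdot\zeta\ge\theta|\zeta|^2,\quad \cB\zeta\cdot\zeta\ge\theta|\zeta|^2,\quad a\ge\theta,\quad b\ge\theta\qquad\text{a.e.\ in }\Omega,\text{ for all }\zeta\in\R^n.
\]
Dirichlet data are given by a lifting $\tilde g\in H^1(\Omega)$. Neumann data are given by a lifting $h\in H^2(\Omega)$ such that $f_N:=f+\nabla\cdot(\cA\nabla h)-ah\in L^2(\Omega)$.
\end{assump}

The matrices need not be symmetric. The condition on $f_N$ holds if $h=0$ or $\cA$ is Lipschitz, which are the cases in \cite{ALS}.

We write $\gamma_0:H^1(\Omega^*)\to L^2(\Gamma)$ for the trace. For $u\in H^1(\Omega^*)$, $u^E$ is any extension in $H^1(\Omega)$. For $v\in L^2(\Gamma)$, $v^E$ is any normally constant extension in $L^2(\Omega)$, taken in $H^1(\Omega)$ if $v\in H^1(\Gamma)$.

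\subsection{Assumptions on regularisations}
\begin{assump}[Profiles]\label{as:prof}
The function $\xi:\R\to[0,1]$ is continuous and nonincreasing, with $\xi(-\infty)=1$, $\xi(0)=\frac12$ and $\xi(+\infty)=0$. The function $\delta:\R\to[0,\infty)$ is continuous, even and nonincreasing on $[0,\infty)$. Moreover, for some $C_\xi>0$,
\[
\int_\R\delta=1,\qquad \lim_{z\to\infty}z^{k}\delta(z)=0\ \text{ for all }k,\qquad C_\xi\,\delta\le\xi .
\]
\end{assump}

Assumptions \ref{as:dom}--\ref{as:prof} are implied by those of \cite{ALS}, and are in force from now on.

\subsection{Weighted Sobolev spaces}
For $\omega\in\{\xi_\eps,\delta_\eps\}$ put
\[
\norm{\varphi}_{0,\omega}^2:=\int_\Omega\omega|\varphi|^2\dx,\qquad \norm{\varphi}_{1,\omega}^2:=\norm{\varphi}_{0,\omega}^2+\norm{\nabla\varphi}_{0,\omega}^2 .
\]
Let $L^2(\Omega,\omega)$ and $H^1(\Omega,\omega)$ consist of those functions in $L^2_{\rm loc}$, respectively $H^1_{\rm loc}$, of the open set $\{\omega>0\}$ for which the norm is finite. They are Hilbert spaces because $\omega$ is continuous. Assumption \ref{as:prof} gives
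\begin{equation}\label{eq:basic}
\norm{\varphi}_{H^1(\Omega^*)}^2\le2\norm{\varphi}_{1,\xi_\eps}^2,\qquad \delta_\eps\le\frac{\xi_\eps}{C_\xi\eps}.
\end{equation}
In particular, for fixed $\eps$, adding a multiple of $\norm{\cdot}_{0,\delta_\eps}$ to $\norm{\cdot}_{1,\xi_\eps}$ gives an equivalent norm.

\subsection{The SI and DD problems}
Define
\begin{alignat*}{2}
a_B(u,\varphi)&:=\int_{\Omega^*}\cA\nabla u\cdot\nabla\varphi+au\varphi\dx,&\qquad l_B(u,\varphi)&:=\int_{\Omega^*}u\varphi\dx,\\
a_S(v,\psi)&:=\int_\Gamma\cB\surf v\cdot\surf\psi+bv\psi\dS,& l_S(v,\psi)&:=\int_\Gamma v\psi\dS,
\end{alignat*}
where bulk functions enter $l_S$ through their traces. The coupled, surface, Robin, Neumann and Dirichlet problems ask for $u,u_R,w_N\in H^1(\Omega^*)$, $v,v_S\in H^1(\Gamma)$ and $w_D\in H^1_0(\Omega^*)$ such that
\begin{align*}
&(\mathrm{CSI})& a_B(u,\varphi)+a_S(v,\psi)+Kl_S(v-u,\psi-\varphi)&=l_B(f,\varphi)+\beta l_S(g,\psi),\\
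&(\mathrm{SSI})& a_S(v_S,\psi)&=l_S(g,\psi),\\
&(\mathrm{RSI})& a_B(u_R,\varphi)+\beta l_S(u_R,\varphi)&=l_B(f,\varphi)+\beta l_S(g,\varphi),\\
&(\mathrm{NSIH})& a_B(w_N,\varphi)&=l_B(f_N,\varphi),\\
&(\mathrm{DSIH})& a_B(w_D+\tilde g,\varphi_0)&=l_B(f,\varphi_0),
\end{align*}
for all $\varphi\in H^1(\Omega^*)$, $\psi\in H^1(\Gamma)$ and $\varphi_0\in H^1_0(\Omega^*)$.

The forms $a_B^\eps,l_B^\eps,a_S^\eps,l_S^\eps$ arise on replacing $\int_{\Omega^*}\cdot\dx$ by $\int_\Omega\xi_\eps\cdot\dx$, $\int_\Gamma\cdot\dS$ by $\int_\Omega\delta_\eps\cdot\dx$, and $\surf$ by $\nabla$. With these forms, and with $H^1(\Omega,\xi_\eps)$ and $H^1(\Omega,\delta_\eps)$ in place of $H^1(\Omega^*)$ and $H^1(\Gamma)$, the first four problems become (CDD), (SDD), (RDD) and (NDDH). Their solutions are $(u^\eps,v^\eps)$, $v_S^\eps$, $u_R^\eps$ and $w_N^\eps$. The Dirichlet condition is penalised: for fixed $m>0$ we seek $w_D^\eps\in H^1(\Omega,\xi_\eps)$ with
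\[
(\mathrm{DDDH})\qquad a_B^\eps(w_D^\eps+\tilde g,\varphi)+\eps^{-m}l_S^\eps(w_D^\eps,\varphi)=l_B^\eps(f,\varphi)\qquad\text{for all }\varphi\in H^1(\Omega,\xi_\eps).
\]
The main theorems of \cite{ALS} concern $m=1$.

\begin{thm}[Well-posedness]\label{thm:wp}
Each SI problem, and each DD problem for each $\eps>0$, has a unique solution. The following quantities are bounded independently of $\eps$:
\begin{gather*}
\norm{u^\eps}_{1,\xi_\eps}+K\norm{u^\eps}_{0,\delta_\eps}+\norm{v^\eps}_{1,\delta_\eps},\qquad \norm{v_S^\eps}_{1,\delta_\eps},\qquad \norm{u_R^\eps}_{1,\xi_\eps}+\beta\norm{u_R^\eps}_{0,\delta_\eps},\\
\norm{w_N^\eps}_{1,\xi_\eps},\qquad \norm{w_D^\eps}_{1,\xi_\eps}+\eps^{-m/2}\norm{w_D^\eps}_{0,\delta_\eps}.
\end{gather*}
\end{thm}

\subsection{Convergence results}
The two conditions mentioned in the introduction are the following.
\begin{itemize}
\item[(T)] The surface flux is tangential: $\nu\cdot\cB\surf v=0$ a.e.\ on $\Gamma$. For (SSI), read $v_S$ for $v$.
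\item[(N)] Either $K>0$ (for the Robin problem, $\beta>0$), or
\begin{equation}\label{eq:prof}
|z|^3\delta(z)\le C\xi(z)\quad\text{for all }z\in\R .
\end{equation}
\end{itemize}
Condition (T) holds for all data if $\cB$ maps tangent vectors to tangent vectors, as a surface diffusion tensor ordinarily does. Condition \eqref{eq:prof} holds whenever $\delta$ has compact support. It also holds for the double-well pair, since $\sech^2(z/\sqrt2)\le4\xi^{DW}(z)$.

The next two statements are the convergence theorems of \cite[Theorems 2.4 and 2.3]{ALS}. All limits are taken as $\eps\to0$.

\begin{thm}[Strong convergence]\label{thm:strong}
We have
\[
\norm{u_R^\eps-u_R}_{H^1(\Omega^*)}+\norm{w_N^\eps-w_N}_{H^1(\Omega^*)}+\norm{w_D^\eps-w_D}_{H^1(\Omega^*)}\to0 .
\]
For the coupled and surface problems assume {\rm(T)}. Then
\begin{alignat*}{2}
\norm{u^\eps-u}_{H^1(\Omega^*)}+\norm{v^\eps-v^E}_{1,\delta_\eps}&\to0,&\qquad \norm{v^\eps}_{1,\delta_\eps}&\to\norm{v}_{H^1(\Gamma)},\\
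\norm{v_S^\eps-v_S^E}_{1,\delta_\eps}&\to0,& \norm{v_S^\eps}_{1,\delta_\eps}&\to\norm{v_S}_{H^1(\Gamma)}.
\end{alignat*}
If in addition {\rm(N)} holds, then
\begin{alignat*}{2}
\norm{u^\eps-u^E}_{0,\delta_\eps}&\to0,&\qquad \norm{u^\eps}_{0,\delta_\eps}&\to\norm{\gamma_0u}_{L^2(\Gamma)},\\
\norm{u_R^\eps-u_R^E}_{0,\delta_\eps}&\to0,& \norm{u_R^\eps}_{0,\delta_\eps}&\to\norm{\gamma_0u_R}_{L^2(\Gamma)}.
\end{alignat*}
\end{thm}

Weak convergence of the bulk quantities is contained in this. For the surface quantities we have:

\begin{thm}[Weak convergence]\label{thm:weak}
Assume {\rm(T)}. For all $\varphi\in H^1(\Omega)$ and $\psi\in H^1(\Gamma)$,
\[
\int_\Omega\delta_\eps v^\eps\varphi\dx\to\int_\Gamma v\,\gamma_0\varphi\dS,\qquad
\int_\Omega\delta_\eps\nabla v^\eps\cdot\nabla\psi^E\dx\to\int_\Gamma\surf v\cdot\surf\psi\dS,
\]
and likewise for $v_S^\eps$ and $v_S$.
\end{thm}

To describe the limit without (T), define for tangent vectors $\tau$
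\[
\cB_*\tau:=\cB\big(\tau+s(\tau)\nu\big),\qquad s(\tau):=-\frac{\nu\cdot\cB\tau}{\nu\cdot\cB\nu}.
\]
Then $\nu\cdot\cB_*\tau=0$, and hence $\cB_*\tau\cdot\tau=\cB(\tau+s\nu)\cdot(\tau+s\nu)\ge\theta|\tau|^2$. So (CSI) with $\cB_*$ in place of $\cB$ has a unique solution $(u_*,v_*)$. Put $\chi:=s(\surf v_*)\in L^2(\Gamma)$. The matrix $\cB_*$ is a Schur complement, familiar from dimension reduction in thin plates (compare \cite{Caillerie,GM}).

\begin{thm}[General surface diffusion]\label{thm:general}
Without assuming {\rm(T)}, we have
\[
\norm{u^\eps-u_*}_{H^1(\Omega^*)}+\norm{v^\eps-v_*^E}_{0,\delta_\eps}+\norm{\nabla v^\eps-\nabla v_*^E-\chi^E\nabla d}_{0,\delta_\eps}\to0 .
\]
Under {\rm(N)}, also $\norm{u^\eps-u_*^E}_{0,\delta_\eps}\to0$. The limits in Theorem \ref{thm:weak} hold with $v_*$ in place of $v$. Moreover, $\norm{v^\eps-v^E}_{1,\delta_\eps}\to0$ if and only if {\rm(T)} holds. The corresponding statements hold for {\rm(SDD)}.
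\end{thm}

\section{Technical results}\label{sec:tech}
Constants $c,C>0$ and quantities $o(1)$ never depend on the test functions $\varphi,\psi$, and the constants do not depend on $\eps$. Vector fields are treated componentwise.

\subsection{Coordinates in a thin layer}
We write $\varphi(p,t)$ for $\varphi(p+t\nu(p))$. Let $P=I-\nu\otimes\nu$, and let $H=\surf\nu$ be the Weingarten map, which is continuous and symmetric with $H\nu=0$. We may assume $\eta|H|\le\frac12$. The differential of $(p,t)\mapsto p+t\nu(p)$ is $I+tH$ on tangent vectors and sends $\partial_t$ to $\nu$. Therefore
\begin{equation}\label{eq:coord}
\mathrm{d}x=J\dt\dS,\qquad \partial_t\varphi=\nu\cdot\nabla\varphi,\qquad \surf\varphi(\cdot,t)=(P+tH)\nabla\varphi,
\end{equation}
where $J=\det(I+tH)$ satisfies $c\le J\le C$ and $|J-1|\le C|t|$. The last two formulas hold a.e.\ for $H^1_{\rm loc}$ functions.

We work in the layer
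\[
L:=\{|d|<r\},\qquad r:=\eps^{2/3},
\]
with $\eps$ so small that $r<\eta$. The width is chosen so that $r/\eps\to\infty$ and $r^2/\eps\to0$. Writing $\delta_\eps(t)=\eps^{-1}\delta(t/\eps)$, we have
\begin{equation}\label{eq:tail}
\mu_\eps:=\int_{-r}^r\delta_\eps\dt\nearrow1,\qquad \sup_{\Omega\setminus L}\delta_\eps\le\eps^{-1}\delta(\eps^{-1/3})=o(\eps^k)\quad\text{for all }k .
\end{equation}
For $G\in L^2(\Gamma)$, let $E_\eps G$ equal $G(p)$ in $L$ and $0$ elsewhere. By \eqref{eq:coord} and \eqref{eq:tail},
\begin{equation}\label{eq:iso}
\norm{E_\eps G}_{0,\delta_\eps}^2=\int_\Gamma|G|^2\int_{-r}^r\delta_\eps J\dt\dS=(1+o(1))\norm{G}_{L^2(\Gamma)}^2,
\end{equation}
uniformly in $G$.

\subsection{On the regularised indicator function}
\begin{lemma}\label{lem:bulk}
Fix $F\in L^2(\Omega)$. For $\varphi\in L^2(\Omega,\xi_\eps)$,
\[
\int_\Omega\xi_\eps F\varphi\dx=\int_{\Omega^*}F\varphi\dx+o(1)\norm{\varphi}_{0,\xi_\eps}.
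\]
\end{lemma}
\begin{proof}
Let $\omega=|\xi_\eps-\one_{\Omega^*}|$. As $\xi_\eps\ge\frac12$ in $\Omega^*$, we have $\omega\le\xi_\eps$. The two integrals therefore differ by at most $(\int_\Omega\omega F^2\dx)^{1/2}\norm{\varphi}_{0,\xi_\eps}$. The first factor tends to zero by dominated convergence.
\end{proof}

\begin{lemma}\label{lem:layer}
For $\varphi\in H^1(\Omega,\xi_\eps)$,
\[
\norm{\one_L\varphi-E_\eps\gamma_0\varphi}_{0,\delta_\eps}\le C\eps^{1/6}\norm{\nabla\varphi}_{0,\xi_\eps}.
\]
If \eqref{eq:prof} holds, then also $\norm{\varphi}_{0,\delta_\eps}\le C\norm{\varphi}_{1,\xi_\eps}$.
\end{lemma}
\begin{proof}
For a.e.\ $p$, the function $\varphi(p,\cdot)$ is locally absolutely continuous on the interval $\{|t|<r:\delta_\eps(t)>0\}$ and equals $\gamma_0\varphi(p)$ at $t=0$. For $s$ between $0$ and $t$, monotonicity and \eqref{eq:basic} give $\delta_\eps(t)\le\delta_\eps(s)\le\xi_\eps(p,s)/(C_\xi\eps)$. By the Cauchy--Schwarz inequality,
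\[
\delta_\eps(t)\,|\varphi(p,t)-\gamma_0\varphi(p)|^2\le\frac{r}{C_\xi\eps}\int_{-r}^r(\xi_\eps|\nabla\varphi|^2)(p,s)\ds .
\]
Integration over $\Gamma\times(-r,r)$ gives the first claim, since $r^2/\eps=\eps^{1/3}$.

With \eqref{eq:iso} and the trace theorem, it follows that $\norm{\one_L\varphi}_{0,\delta_\eps}\le C\norm{\varphi}_{1,\xi_\eps}$. Outside $L$ we have $|d/\eps|^3\ge1/\eps$, so \eqref{eq:prof} gives $\delta_\eps\le C\xi_\eps$ there. This proves the second claim.
\end{proof}

\subsection{Surface limits and normal averages}
\begin{defn}
For $F_\eps\in L^2(\Omega,\delta_\eps)$ and $G\in L^2(\Gamma)$, we write $F_\eps\sto G$ if $\norm{F_\eps-E_\eps G}_{0,\delta_\eps}\to0$.
\end{defn}

This convergence is linear, and by \eqref{eq:iso} the limit is unique.

\begin{lemma}\label{lem:rules}
\begin{itemize}
\item[\rm(a)] If $F_\eps\sto G$ and $F_\eps'\sto G'$, then $\int_\Omega\delta_\eps F_\eps F_\eps'\dx\to\int_\Gamma GG'\dS$.
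\item[\rm(b)] If $F_\eps\sto G$ and $\alpha\in L^\infty(\Omega)$ is normally constant, then $\alpha F_\eps\sto\alpha G$.
\item[\rm(c)] For fixed $G\in L^2(\Gamma)$, $\psi\in H^1(\Gamma)$ and $\varphi\in H^1(\Omega)$,
\[
G^E\sto G,\qquad \nabla\psi^E\sto\surf\psi,\qquad \varphi\sto\gamma_0\varphi .
\]
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) follows from \eqref{eq:iso} by polarisation, and (b) from $\alpha E_\eps G=E_\eps(\alpha G)$. The functions in (c) are fixed elements of $L^2(\Omega)$, so by \eqref{eq:tail} only $L$ matters. In $L$ we have $G^E=E_\eps G$, and \eqref{eq:coord} gives $\nabla\psi^E=(I+tH)^{-1}\surf\psi=(I+O(r))E_\eps\surf\psi$. The third limit follows from Lemma \ref{lem:layer}.
\end{proof}

For $\psi\in L^2(\Omega,\delta_\eps)$ define the normal average
\[
M_\eps\psi(p):=\int_{-r}^r\delta_\eps(t)\,\psi(p,t)\dt .
\]
The Cauchy--Schwarz inequality and $\mu_\eps\le1$ give
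\begin{equation}\label{eq:M}
\norm{M_\eps\psi}_{L^2(\Gamma)}\le C\norm{\one_L\psi}_{0,\delta_\eps}.
\end{equation}

\begin{lemma}\label{lem:avg}
\begin{itemize}
\item[\rm(a)] Let $F_\eps\sto G$. For $\psi\in L^2(\Omega,\delta_\eps)$,
\[
\int_\Omega\delta_\eps F_\eps\psi\dx=\int_\Gamma G\,M_\eps\psi\dS+o(1)\norm{\psi}_{0,\delta_\eps}.
\]
\item[\rm(b)] Let $Q_\eps\sto q$ with $q\cdot\nu=0$. For $\psi\in H^1(\Omega,\delta_\eps)$, we have $M_\eps\psi\in H^1(\Gamma)$ and
\[
\int_\Omega\delta_\eps Q_\eps\cdot\nabla\psi\dx=\int_\Gamma q\cdot\surf M_\eps\psi\dS+o(1)\norm{\nabla\psi}_{0,\delta_\eps}.
\]
\item[\rm(c)] For $\varphi\in H^1(\Omega,\xi_\eps)$, we have $\norm{M_\eps\varphi-\gamma_0\varphi}_{L^2(\Gamma)}\le o(1)\norm{\varphi}_{1,\xi_\eps}$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Replacing $F_\eps$ by $E_\eps G$ changes the left side by $o(1)\norm{\psi}_{0,\delta_\eps}$ and turns it into $\int_\Gamma G\,M_\eps(J\psi)\dS$. Now use $|J-1|\le Cr$ in $L$ and \eqref{eq:M}.

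(b) By \eqref{eq:coord}, $\psi(\cdot,t)\in H^1(\Gamma)$ for a.e.\ $t\in(-r,r)$ with $\delta_\eps(t)>0$, and $\int_{-r}^r\delta_\eps(t)\norm{\psi(\cdot,t)}_{H^1(\Gamma)}\dt<\infty$. So the integral defining $M_\eps\psi$ converges in $H^1(\Gamma)$, and
\[
\surf M_\eps\psi=PM_\eps(\nabla\psi)+HM_\eps(d\,\nabla\psi).
\]
By \eqref{eq:M}, the last term has $L^2(\Gamma)$ norm at most $Cr\norm{\nabla\psi}_{0,\delta_\eps}$. Since $Pq=q$, the claim follows from (a) applied to the components of $\nabla\psi$.

(c) We have $M_\eps\varphi-\gamma_0\varphi=M_\eps(\one_L\varphi-E_\eps\gamma_0\varphi)-(1-\mu_\eps)\gamma_0\varphi$. Apply \eqref{eq:M}, Lemma \ref{lem:layer} and the trace theorem.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{Well-posedness}\label{sec:wp}
The first four problems are instances of a single one. For $\kappa\ge0$, $U=(u,v)$ and $W=(\varphi,\psi)$, let
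\begin{align*}
\mathfrak a(U,W)&:=a_B(u,\varphi)+a_S(v,\psi)+Kl_S(v-u,\psi-\varphi)+\kappa l_S(u,\varphi),\\
\mathfrak l(W)&:=l_B(f,\varphi)+\beta l_S(g,\psi)+\kappa l_S(g,\varphi),
\end{align*}
and define $\mathfrak a^\eps,\mathfrak l^\eps$ with the $\eps$-forms. Consider the problems $\mathfrak a(U,\cdot)=\mathfrak l$ and $\mathfrak a^\eps(U^\eps,\cdot)=\mathfrak l^\eps$. For $\kappa=0$ these are (CSI) and (CDD). For $K=0$ they decouple:
\begin{itemize}
\item the second component solves the surface problem if $\beta=1$;
\item the first component solves the Robin problem if $\kappa=\beta$, and the Neumann problem if $\kappa=0$ and $f$ is replaced by $f_N$. Here we are free to take $\cB=I$, so that (T) holds.
\end{itemize}
On $H^1(\Omega,\xi_\eps)\times H^1(\Omega,\delta_\eps)$ we use the Hilbert norm
\[
\tnorm{W}^2:=\norm{\varphi}_{1,\xi_\eps}^2+(K+\kappa)\norm{\varphi}_{0,\delta_\eps}^2+\norm{\psi}_{1,\delta_\eps}^2 .
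\]
Since $\varphi^2\le2(\psi-\varphi)^2+2\psi^2$,
\begin{equation}\label{eq:coer}
\mathfrak a^\eps(W,W)\ge\theta\norm{\varphi}_{1,\xi_\eps}^2+\theta\norm{\psi}_{1,\delta_\eps}^2+K\norm{\psi-\varphi}_{0,\delta_\eps}^2+\kappa\norm{\varphi}_{0,\delta_\eps}^2\ge c\,\tnorm{W}^2 .
\end{equation}
The form $\mathfrak a^\eps$ is bounded, so the Lax--Milgram theorem gives a unique $U^\eps$, with
\[
\tnorm{U^\eps}\le C\big(\norm{f}_{L^2(\Omega)}+\norm{g}_{0,\delta_\eps}\big).
\]
For every $\eps>0$ we have $\norm{g}_{0,\delta_\eps}\le C(\norm{g}_{L^2(\Gamma)}+\norm{g}_{L^2(\Omega)})$. This follows from \eqref{eq:coord} in the tube, and from $\delta_\eps\le1/(2\eta)$ outside it, which holds by monotonicity and unit mass.

For (DDDH), the Lax--Milgram theorem with the squared norm $\norm{\cdot}_{1,\xi_\eps}^2+\eps^{-m}\norm{\cdot}_{0,\delta_\eps}^2$ gives a unique solution, bounded in this norm by $C(\norm{f}_{L^2(\Omega)}+\norm{\tilde g}_{H^1(\Omega)})$. The SI forms are bounded by the trace theorem and coercive by Assumption \ref{as:data}. This proves Theorem \ref{thm:wp}. \qed

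\subsection{Strong convergence}\label{sec:strong}
Let $U=(u,v)$ and $U^\eps=(u^\eps,v^\eps)$ be the solutions of Section \ref{sec:wp}. For all $\varphi\in H^1(\Omega^*)$ and $\psi\in H^1(\Gamma)$, the SI equation reads
\begin{equation}\label{eq:SI}
\int_{\Omega^*}\cA\nabla u\cdot\nabla\varphi+(au-f)\varphi\dx+\int_\Gamma q\cdot\surf\psi+G_1\psi+G_2\,\gamma_0\varphi\dS=0,
\end{equation}
where $q=\cB\surf v$ and
\[
G_1=bv+K(v-\gamma_0u)-\beta g,\qquad G_2=K(\gamma_0u-v)+\kappa(\gamma_0u-g).
\]
Put $V_\eps:=v^E$. By Lemma \ref{lem:rules} and (T),
\begin{equation}\label{eq:V}
V_\eps\sto v,\qquad \cB\nabla V_\eps\sto q,\qquad q\cdot\nu=0 .
\end{equation}
Only \eqref{eq:SI} and \eqref{eq:V} are used in the estimate that follows.

Let $W=(\varphi,\psi):=(u^E-u^\eps,V_\eps-v^\eps)$ be the error. By \eqref{eq:coer} and the DD equation,
\begin{align*}
c\,\tnorm{W}^2&\le\mathfrak a^\eps\big((u^E,V_\eps),W\big)-\mathfrak l^\eps(W)\\
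&=\int_\Omega\xi_\eps\big(\cA\nabla u^E\cdot\nabla\varphi+(au^E-f)\varphi\big)\dx+\int_\Omega\delta_\eps\big(\cB\nabla V_\eps\cdot\nabla\psi+F_1\psi+F_2\varphi\big)\dx,
\end{align*}
where, by Lemma \ref{lem:rules},
\[
F_1:=bV_\eps+K(V_\eps-u^E)-\beta g\sto G_1,\qquad F_2:=K(u^E-V_\eps)+\kappa(u^E-g)\sto G_2 .
\]
Apply Lemma \ref{lem:bulk} to the first integral. To the three terms of the second apply Lemma \ref{lem:avg}(b), (a), and (a) with (c), respectively. The term $F_2\varphi$ is absent if $K+\kappa=0$, and otherwise $\norm{\varphi}_{0,\delta_\eps}\le C\tnorm{W}$. We obtain
\begin{align*}
c\,\tnorm{W}^2\le{}&\int_{\Omega^*}\cA\nabla u\cdot\nabla\varphi+(au-f)\varphi\dx\\
&+\int_\Gamma q\cdot\surf M_\eps\psi+G_1M_\eps\psi+G_2\,\gamma_0\varphi\dS+o(1)\tnorm{W}.
\end{align*}
The two integrals add up to zero, by \eqref{eq:SI} tested with $(\varphi|_{\Omega^*},M_\eps\psi)$. Hence
\begin{equation}\label{eq:done}
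\tnorm{(u^E-u^\eps,V_\eps-v^\eps)}\to0 .
\end{equation}
By \eqref{eq:basic}, this gives the asserted convergence in $H^1(\Omega^*)$ and in $\norm{\cdot}_{1,\delta_\eps}$ for the first four problems. It also gives $\norm{u^\eps-u^E}_{0,\delta_\eps}\to0$, directly if $K+\kappa>0$, and by Lemma \ref{lem:layer} if \eqref{eq:prof} holds.

\subsection{The Dirichlet problem}
Extend functions in $H^1_0(\Omega^*)$ by zero. The space $C_c^\infty(\Omega^*)$ is dense in $H^1_0(\Omega^*)$, and each of its elements vanishes in $L$ for small $\eps$. So we can choose $\hat w_\eps\in C_c^\infty(\Omega^*)$, vanishing in $L$, with $\hat w_\eps\to w_D$ in $H^1(\Omega)$. By \eqref{eq:tail}, $\eps^{-m}\norm{\hat w_\eps}_{0,\delta_\eps}^2\to0$. Put
\[
\varphi_\eps:=\hat w_\eps-w_D^\eps,\qquad N_\eps^2:=\norm{\varphi_\eps}_{1,\xi_\eps}^2+\eps^{-m}\norm{\varphi_\eps}_{0,\delta_\eps}^2 .
\]
By Theorem \ref{thm:wp}, $N_\eps$ is bounded. Coercivity, (DDDH) and Lemma \ref{lem:bulk} give
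\[
cN_\eps^2\le a_B^\eps(\hat w_\eps+\tilde g,\varphi_\eps)-l_B^\eps(f,\varphi_\eps)+\eps^{-m}l_S^\eps(\hat w_\eps,\varphi_\eps)=\Lambda(\varphi_\eps)+o(1),
\]
where $\Lambda:=a_B(w_D+\tilde g,\cdot)-l_B(f,\cdot)$. This is a bounded functional on $H^1(\Omega^*)$, and by (DSIH) it vanishes on $H^1_0(\Omega^*)$.

By Lemma \ref{lem:avg}(c) and \eqref{eq:M}, $\norm{\gamma_0\varphi_\eps}_{L^2(\Gamma)}\le C\eps^{m/2}N_\eps+o(1)\to0$. Thus $\varphi_\eps$ is bounded in $H^1(\Omega^*)$, and each of its weak cluster points lies in $\ker\gamma_0=H^1_0(\Omega^*)$. It follows that $\Lambda(\varphi_\eps)\to0$. Hence $N_\eps\to0$, and $w_D^\eps\to w_D$ in $H^1(\Omega^*)$.

\subsection{Weak convergence and convergence of norms}\label{sec:weak}
By Section \ref{sec:strong} and Lemma \ref{lem:rules}(c), we have $v^\eps\sto v$ and $\nabla v^\eps\sto\surf v$, and under (N) also $u^\eps\sto\gamma_0u$. The same holds for $v_S^\eps$ and $u_R^\eps$. Apply Lemma \ref{lem:rules}(a). Pairing each of these families with itself gives the convergence of the norms. Pairing $v^\eps$ with $\varphi$, and $\nabla v^\eps$ with $\nabla\psi^E$, gives the weak limits. Theorems \ref{thm:strong} and \ref{thm:weak} are proved. \qed

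\subsection{General surface diffusion}
We prove Theorem \ref{thm:general} by adding a corrector to $V_\eps$. For $\zeta\in C^\infty(\R^n)$, the functions $d\,\zeta$ and $d\,\nabla\zeta$ belong to $H^1(\Omega)$ and have zero trace on $\Gamma$. Also, $\nabla d$ is bounded and normally constant. By Lemma \ref{lem:rules},
\[
d\,\zeta\sto0,\qquad \nabla(d\,\zeta)=\zeta\nabla d+d\,\nabla\zeta\sto\zeta\nu .
\]
Choose smooth $\zeta_j$ with $\zeta_j\to\chi$ in $L^2(\Gamma)$. If $j(\eps)\to\infty$ slowly enough, then by \eqref{eq:iso} the functions $V_\eps:=v_*^E+d\,\zeta_{j(\eps)}$ satisfy
\[
V_\eps\sto v_*,\qquad \nabla V_\eps\sto\surf v_*+\chi\nu,\qquad \cB\nabla V_\eps\sto q:=\cB_*\surf v_* .
\]
This $q$ is tangential, so \eqref{eq:SI} and \eqref{eq:V} hold for $(u_*,v_*)$. Therefore \eqref{eq:done} holds with $u_*^E$ in place of $u^E$. This gives the claims on $u^\eps$, together with
\[
v^\eps\sto v_*,\qquad \nabla v^\eps\sto\surf v_*+\chi\nu .
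\]
The strong and weak limits of $v^\eps$ now follow from Lemma \ref{lem:rules}, as $\nu\cdot\surf\psi=0$.

Finally, suppose that $\norm{v^\eps-v^E}_{1,\delta_\eps}\to0$. Uniqueness of surface limits gives $v=v_*$ and $\chi=0$, which is (T). The converse is part of Theorem \ref{thm:strong}. The choice $K=0$, $\beta=1$ covers (SDD). \qed

\section{Discussion}\label{sec:disc}
The two examples below are not used in the proofs above. They satisfy all the printed hypotheses of \cite{ALS}.

\subsection{Necessity of a tangential flux}
Let $\Gamma$ be the unit circle, with polar angle $\vartheta$ and unit tangent $\tau$. Take
\[
\cB=I+\tfrac12(\tau\otimes\nu+\nu\otimes\tau),\qquad b=1,\qquad g=\cos\vartheta .
\]
Then (SSI) is $-v''+v=\cos\vartheta$, so $v_S=\frac12\cos\vartheta$. But $\cB_*\tau=\frac34\tau$, so Theorem \ref{thm:general} shows that $v_S^\eps\sto\frac47\cos\vartheta$. Even the weak convergence to $v_S$ fails.

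In \cite{ALS}, the proof of the compactness lemma for $H^1(\Omega,\delta_\eps)$ omits from $\cB\nabla v^\eps\cdot\nabla\psi^E$ the term $(\nu\cdot\nabla v^\eps)\,\cB\nu\cdot\nabla\psi^E$. That term vanishes when $\cB\nu$ is parallel to $\nu$. In this case $v_*=v$, and Theorem \ref{thm:general} recovers the weak convergence to $v$ even without (T). Tangency of the flux is implicit in the derivation of (CDD) in \cite[Appendix A]{ALS}, and it is an explicit hypothesis in \cite{BDS}.

\subsection{The case of vanishing coupling}
The proof in \cite{ALS} controls $\norm{u^\eps}_{0,\delta_\eps}$ through a coercivity constant proportional to $K$. We show that this norm can be unbounded if $K=0$ and \eqref{eq:prof} is dropped. The example applies equally to (RDD) with $\beta=0$.

Let $n=2$, $\cA=I$, $a=1$, $\delta=\delta^{DW}$ and
\[
\Omega^*=B_1,\qquad \Omega=B_4\setminus\{2\le|x|\le3,\ x_2\ge0\},\qquad D=\{3<|x|<4,\ x_2>0\}.
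\]
For $z\ge0$ we have $\delta(z+1)\ge c\,\delta(z)$ and $\int_z^\infty\delta\le C\delta(z)$. Let $R_0=1$. Given $R_{k-1}$, put $\alpha_k=\delta(3R_{k-1})$, and choose $R_k\ge2R_{k-1}$ so large that $\alpha_kR_k\ge k$ and $\rho_k:=\delta(2R_k)/\alpha_k\le\frac12$. Set
\[
\xi=\alpha_k\ \text{ on }[3R_{k-1},2R_k+\rho_k],\qquad \xi=\delta\ \text{ on }[2R_k+2\rho_k,3R_k],
\]
with $\xi$ affine in between. Continue $\xi$ continuously and monotonically to $(-\infty,3]$, with $\xi(0)=\frac12$ and $\xi(-\infty)=1$. Then Assumption \ref{as:prof} holds.

Take $\eps=1/R_k$, drop the index $k$, and put $\lambda=\alpha\rho=\delta(2R)$ and $D_s=D\cap\{d<2+\eps s\}$. Let $f=|D_\rho|^{-1/2}\one_{D_\rho}$. Then $\norm{f}_{L^2(\Omega)}=1$, and so $\norm{u^\eps}_{1,\xi_\eps}\le1$. Test with $\varphi=\one_D\sin^2\vartheta\in H^1(\Omega)$ and integrate by parts in $\vartheta$. Since $\int_D\xi_\eps\dx\le C\eps\lambda$, we get
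\[
c(\alpha\eps\lambda)^{1/2}\le\int_D\xi_\eps f\varphi\dx\le2\int_D\xi_\eps|u^\eps|\dx\le C(\eps\lambda)^{1/2}\Big(\int_D\xi_\eps|u^\eps|^2\dx\Big)^{1/2}.
\]
Thus $\alpha\le C\int_D\xi_\eps|u^\eps|^2\dx$.

On $D\setminus D_{2\rho}$ we have $\xi_\eps=\eps\delta_\eps$. On $D_{2\rho}$ we use $\xi_\eps\le\alpha$ and the one-dimensional inequality $\sup|w|^2\le C\int(\eps^{-1}|w|^2+\eps|w'|^2)$ on the radial segments of $D_1$, which have length $\eps$. Since $\lambda\le C\eps\delta_\eps\le C\xi_\eps$ on $D_1$, this gives
\[
\int_{D_{2\rho}}\xi_\eps|u^\eps|^2\dx\le C\lambda\int_{D_1}|u^\eps|^2+\eps^2|\nabla u^\eps|^2\dx\le C\eps\norm{u^\eps}_{0,\delta_\eps}^2+C\eps^2 .
\]
Altogether $k\le\alpha/\eps\le C\norm{u^\eps}_{0,\delta_\eps}^2+C\eps$. So the bounded operators $f\mapsto\delta_\eps^{1/2}u^\eps$ on $L^2(\Omega)$ have unbounded norms. By the uniform boundedness principle, there is a single $f\in L^2(\Omega)$ for which $\limsup_{\eps\to0}\norm{u^\eps}_{0,\delta_\eps}=\infty$.

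\subsection{Comparison with the proof in \cite{ALS}}
Most of the work in \cite{ALS} goes into the limits of the unknown functions $u^\eps$ and $v^\eps$. One must extract these limits, show that they do not depend on the stretched normal variable, and recognise them as a trace and a surface gradient. Here surface limits are computed only for the data and the extended SI solution, where they are explicit. The unknowns enter only through the norm of the error. The one remaining use of compactness is the weak compactness of bounded sets in the fixed space $H^1(\Omega^*)$, for the Dirichlet problem.

Several hypotheses disappear along with those steps. The boundary need only be $C^2$ rather than $C^3$, since we never differentiate the metric of a parallel surface. The profile $\delta$ need not be differentiable, nor satisfy $\int|\delta'|^2/\delta<\infty$. The restriction $b\ge K$ is removed by \eqref{eq:coer}. Finally, every penalty exponent $m>0$ is allowed, whereas \cite[Section 5.1]{ALS} reaches $m\le1$.

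\end{document}
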